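\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mg}{m_{3/2}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cZ}{{\cal Z}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}

\title{\bf Exactly Real Soft Terms\\ in Effective Type I String Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Abel and Servant found that dilaton stabilization by one gaugino condensate can put a CP phase into the Yukawa couplings while leaving the soft terms real and fixed by $U(1)$ charges. Their result holds at leading order and for a particular K\"ahler potential. We make it exact. Suppose that $n$ flavon invariants couple to $n+1$ singlets which have the Heisenberg shift symmetry of untwisted matter. Then, in every vacuum obeying three non-degeneracy conditions, the $F$-terms of the invariants vanish and the moduli transmit supersymmetry breaking with a single phase. The K\"ahler potential may depend on the flavons and the real moduli in any way, and the flavons need not be heavy. Without the singlets, no such statement is possible. We also prove that at weak coupling the type I K\"ahler potential gives CP violating Minkowski minima in which every hidden scalar except the axions is fixed, whatever the higher order terms in the twisted modulus.
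\end{abstract}

\section{Introduction}

Gravity mediation has to reconcile a large CKM phase with the absence of new effects in electric dipole moments (EDMs) and flavour changing neutral currents. This is hard to do when CP is broken spontaneously. The Yukawa couplings then depend on fields $X$ with complex {\it vevs}, and the trilinear soft terms contain $F^X\partial_XY$, which is neither real nor proportional to $Y$~\cite{akl}. Ross and Vives argued that supergravity always gives such fields an $F$-term, so that neither universality nor alignment can be exact~\cite{rv}. Here we describe a class of models in which the equations of motion set $F^X$ to zero exactly.

It is useful to recall first the usual remedy, which is to make $X$ heavy. A supersymmetric mass $M_X$ gives $F^X/X\sim \mg^2/M_X$. This is the basis of the solutions found in flux compactifications~\cite{conlon,cjo} and in models with family symmetries~\cite{akmr}. It is quite adequate when a large $M_X$ is available, but gives no suppression when $M_X\sim\mg$. An exact zero is known in special cases: when the K\"ahler function $G=K+\ln|W|^2$ separates into an $X$ part and a remainder, or more generally allows $X$ to be truncated supersymmetrically~\cite{sep}; in strict no-scale models~\cite{noscale}; and when the soft terms of the flavon sector are taken to be universal~\cite{fhm}. Each of these restricts the way in which $X$ couples to supersymmetry breaking, and generic $X$-dependent terms in $K$ violate the restriction. Recent work on spontaneous CP violation relies instead on gauge mediation or on a split spectrum, and stresses that the phase of $\langle W\rangle$ is a further danger~\cite{yokozaki,hlno}.

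Our starting point is the dynamical proposal of Abel and Servant~\cite{as2}, built on their type I stabilization scheme~\cite{as1}. They found that minimizing the potential aligns the flavon $F$-terms with an anomalous $U(1)$. The gauge invariants $X$ then have no $F$-term, and the $A$-terms are real and given by charges. They derived this for one K\"ahler potential, and to leading order in the ratios of the smaller flavon {\it vevs} to the dominant ones. They named $X$-dependent terms in $K$ as an obstacle to a complete solution. In addition, their vacua either have a flat non-axionic direction or need a specially chosen K\"ahler potential for the twisted modulus.

We shall remove these restrictions. The new ingredient is a set of singlets that appear linearly in $W$, like the driving fields of flavour models~\cite{af}, but with {\em one more singlet than there are invariants}. They therefore break supersymmetry in the manner of O'Raifeartaigh~\cite{or} and lift the vacuum energy~\cite{uplift}. If they are untwisted matter fields, the K\"ahler potential of ref.~\cite{as2} has a Heisenberg symmetry that shifts them, familiar from its use in protecting flat directions~\cite{heis}. We keep this symmetry and the axionic shifts, whose value in aligning phases is well known~\cite{choi,iyy}, and allow $K$ to be otherwise arbitrary. The singlets then act as Lagrange multipliers for $F^X$ and for the auxiliary field of the conformal compensator. To our knowledge, an exact zero that needs neither a mass hierarchy nor a condition on the $X$-dependence of $K$ has not been obtained before. Throughout, `exact' refers to the two-derivative effective supergravity. We do not construct an orientifold with the required spectrum.

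In section 2 we derive the relations between the auxiliary fields, give stable Minkowski vacua, and show that the result fails without the singlets. Section 3 deals with the Yukawa couplings and section 4 with the scales involved. The soft terms are computed in section 5. In section 6 we treat the Higgs mass parameters and the corrections that remain, and section 7 is a summary. The minimization is carried out in the appendix.

\section{Stabilization with shift symmetric singlets}

We first set up the models and state two assumptions. We then write the potential in a form from which the auxiliary fields can be read off for any $K$, before specializing to the type I case.

\subsection{Effective models and the Heisenberg symmetry}

We set $M_P=1$. The closed string fields are the dilaton $S$, an overall modulus $T$ and a twisted modulus $M$. The hidden matter consists of the meson $\phi_0\neq0$ of an $SU(N_c)$ group with one flavour, flavons $\phi_\alpha$ with $\alpha=1,\dots,n$, and neutral singlets $\chi_a$ with $a=0,\dots,n$. The charges under the anomalous $U(1)_X$ are normalized to $q_0=1$, and the invariants are
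\be
X^\alpha=\phi_\alpha\,\phi_0^{-q_\alpha}\, .
\ee
We collect the other fields into $z^i=(S,T,M,\ln\phi_0)$, and define real variables $u^i=(s,t,M+\bar M,r)$ with
\be
s=S+\bar S\, ,\qquad t=T+\bar T-\sum_a|\chi_a|^2\, ,\qquad r=\ln|\phi_0|^2\, .
\ee
A $U(1)_X$ transformation shifts $\Im z^i$ along a constant real vector $v^i$, with $v^r=1$.

When all the hidden matter is untwisted, the K\"ahler potential and condensate of refs.~\cite{as1,as2} are
\be
\begin{gathered}
K=-\ln s-3\ln\tau+\hat K(m)\, ,\qquad
W_{np}=\omega\, e^{-b(S+\sigma M)}\phi_0^{-\nu}\, ,\\
\tau=t-|\phi_0|^2-\sum_\alpha|\phi_\alpha|^2\, ,\qquad m=M+\bar M-\delta\ln\tau\, .
\end{gathered}
\label{typeI}
\ee
Here $b=8\pi^2/(N_c-1)$ and $\nu=2/(N_c-1)$, while $\omega$, $\sigma$ and $\delta$ are real constants. The function $\hat K=\frac12m^2+O(m^4)$ is even and otherwise unknown. This $K$ does not depend on $\Im z^i$, and it is invariant under the Heisenberg transformations
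\be
\chi_a\to\chi_a+\epsilon_a\, ,\qquad
T\to T+\sum_a\left(\bar\epsilon_a\chi_a+\tfrac12|\epsilon_a|^2\right) ,
\label{heis}
\ee
which leave $t$ fixed.

\subsection{Two assumptions for exact alignment}

Our general results need much less than eq.~(\ref{typeI}).

\begin{itemize}
\item We assume that the K\"ahler potential keeps these shift symmetries,
\be
K=K(u^i,X^\alpha,\bar X^\alpha)\, .
\label{K}
\ee
Any smooth function with a positive metric is allowed. We likewise take the gauge kinetic function $f_X$ to be a real linear combination of $S$, $M$ and $\ln\phi_0$, plus any holomorphic function of $X$. The $D$-term potential,
\be
V_D=\tfrac12g_X^2D^2\, ,\qquad D=v^iK_i\, ,\qquad g_X^{-2}=\Re f_X\, ,
\ee
then depends only on $(u,X,\bar X)$. Subscripts $i,j$ on $K$ denote $u$-derivatives.

\item We assume that the superpotential is independent of $T$ and linear in the singlets,
\be
W=W_{np}+W_p(X)+\sum_{a=0}^n\chi_aP_a(X)\, ,\qquad W_{np}=\omega(X)\,e^{-b_iz^i}\, .
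\label{W}
\ee
The $b_i$ are real, with $b_t=0$ and $b_iv^i=0$. The holomorphic functions $\omega$, $W_p$ and $P_a$ are arbitrary.
\end{itemize}

The number of singlets has been chosen so that we can form the Wronskian
\be
\Delta(X)=\det\big(P_a\, ,\ \partial_1P_a\, ,\ \dots\, ,\ \partial_nP_a\big)_{a=0,\dots,n}\, .
\ee

\subsection{The scalar potential for arbitrary $K$}

Let $e^i=\partial u^i$, so that $e^i=dz^i$ except for $e^t=dT-\sum_a\bar\chi_ad\chi_a$. In the basis $(e^i,dX^\alpha,d\chi_a)$ the K\"ahler metric is
\be
\begin{pmatrix}K_{ij}&K_{i\bar\beta}&0\\ K_{\alpha j}&K_{\alpha\bar\beta}&0\\ 0&0&\kappa\,\delta_{ab}\end{pmatrix},
\qquad \kappa=-K_t>0\, .
\ee
Since $b_t=0$, the components of $\partial W+W\partial K$ in this basis are
\be
\xi_i=K_iW-b_iW_{np}\, ,\qquad \xi_\alpha=K_\alpha W+W_\alpha\, ,\qquad \xi_a=P_a\, .
\ee
The block $K_{ij}$ is real, symmetric and positive. We call its inverse $g^{ij}$, and define
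\be
\cS_{\alpha\bar\beta}=K_{\alpha\bar\beta}-K_{\alpha i}\,g^{ij}K_{j\bar\beta}\, ,\qquad
\zeta_\alpha=\xi_\alpha-K_{\alpha i}\,g^{ij}\xi_j\, .
\ee
The matrix $\cS$ is positive because it is a Schur complement of the metric.

We use $\mg=e^{G/2}$ and $F^I=e^{G/2}K^{I\bar J}G_{\bar J}$, where $I$ runs over all hidden fields. We write $F^\alpha$ and $F^a$ for the auxiliary fields of $X^\alpha$ and $\chi_a$, and put $\cF^i=F^I\partial_Iu^i$. Solving for these by blocks gives
\be
\cS_{\alpha\bar\beta}\bar F^{\beta}=\mg\frac{\zeta_\alpha}{W}\, ,\quad
\bar\cF^i=g^{ij}\Big(\mg\frac{\xi_j}{W}-K_{j\bar\beta}\bar F^\beta\Big) ,\quad
\bar F^a=\frac{\mg P_a}{\kappa W}\, .
\label{aux}
\ee
The same elimination brings the $F$-term potential to the form
\be
V_F=e^K\Big(g^{ij}\xi_i\bar\xi_j-3|W|^2+\frac{|P|^2}{\kappa}\Big)+\cS_{\alpha\bar\beta}F^\alpha\bar F^\beta\, ,
\ee
where $|P|^2=\sum_a|P_a|^2$. Now introduce the real functions
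\be
\cA=g^{ij}K_iK_j-3\, ,\quad \cB=g^{ij}K_ib_j\, ,\quad \cC=g^{ij}b_ib_j\, ,\quad \cE=\frac{\cB^2}{\cA}-\cC\, .
\ee
Wherever $\cA\neq0$ we can complete the square in $W$, and the full potential becomes
\be
V=U+e^K\cA\,\Big|W-\frac{\cB}{\cA}W_{np}\Big|^2+\cS_{\alpha\bar\beta}F^\alpha\bar F^\beta\, ,
\label{squares}
\ee
with
\be
U(u,X,\bar X)=e^K\Big(\frac{|P|^2}{\kappa}-\cE\,|W_{np}|^2\Big)+V_D\, .
\label{U}
\ee
Nothing has been expanded, and we have not imposed $D=0$ or $V=0$.

\subsection{Relations between the auxiliary fields}

Call a point {\em regular} if $W$, $\Delta$ and $\cA$ are all non-zero there. Our main result is that {\em every regular stationary point of $V$ satisfies}
\be
F^\alpha=0\, ,\qquad
\cF^i=\mg\,g^{ij}\Big(K_j-\frac{\cA}{\cB}\,b_j\Big)\in\mathbb R\, ,\qquad
K_IF^I=3\mg\, .
\label{main}
\ee

To prove this, take $(u^i,\Im z^i,X^\alpha,\chi_a)$ as coordinates and vary the $\chi_a$ with the others held fixed. Among the $z^i$ only $\Re T$ moves. Hence $U$, $W_{np}$, $K$ and the derivatives of $K$ with respect to $u$ and $X$ are all unchanged. The $n+1$ quantities $(W,W_\alpha)$ are affine functions of the $\chi_a$, with determinant $\Delta$. The change from $(W,W_\alpha)$ to $(W,\zeta_\alpha)$ is triangular with unit diagonal. We may therefore use $(W,\zeta_\alpha)$ as independent variables in place of the singlets.

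In these variables the last term of eq.~(\ref{squares}) is a positive Hermitian form in $\zeta_\alpha$ alone, and the middle term involves $W$ alone. Stationarity thus requires
\be
\zeta_\alpha=0\, ,\qquad \cA W=\cB W_{np}\, .
\label{chi}
\ee
The first equation gives $F^\alpha=0$. The second shows that $\cB\neq0$ and that $W_{np}/W=\cA/\cB$ is real, so eq.~(\ref{aux}) gives the stated $\cF^i$. Finally,
\[
K_IF^I=K_i\cF^i+K_\alpha F^\alpha=\mg(\cA+3-\cA)=3\mg\, ,
\]
which completes the proof.

The argument can also be reversed. Take a local minimum of $U$ with $\cA>0$ and $\Delta\,\cB\,W_{np}\neq0$. For any $\Im z^i$, eq.~(\ref{chi}) has a unique solution for the singlets. By eq.~(\ref{squares}), this solution is a regular local minimum of $V$ with $V=U$. If the Hessian of $U$ is positive, the only massless directions are those labelled by $\Im z^i$.

In terms of the original flavons, the first relation in eq.~(\ref{main}) reads
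\be
F^{\phi_\alpha}=q_\alpha\phi_\alpha\,\frac{F^{\phi_0}}{\phi_0}\, .
\ee
This is the alignment of ref.~\cite{as2}, now with no corrections. The second relation shows that $F^{\phi_0}/\phi_0=\cF^r$ is real, whatever the phase of $\langle W\rangle$. The third says that the auxiliary field of the compensator, which is proportional to $\mg-\frac13K_IF^I$, vanishes. It is known to do so in no-scale models and in flat vacua with constant $W$~\cite{noscale,iky}, but neither property is needed here.

\subsection{Stabilization at zero cosmological constant}

We must still show that stable CP violating vacua exist. For this we return to eq.~(\ref{typeI}), with $f_X=S+\sigma_XM$ and one flavon of charge $q_1=-2$, so that $X=\phi_0^2\phi_1$. Define
\be
\lambda=-b\,\sigma\delta\, ,\qquad p=\lambda-1-\nu\, .
\ee
The anomaly relation used in ref.~\cite{as2} corresponds to $\lambda=3+\nu$, but any $\lambda>1$ will do. Write $P_a=\mu_P\hat P_a$, where $\mu_P$ is a real constant. We choose real polynomials $\hat P_a$ such that
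\be
\Pi(X)=|X|^{-2p/3}\big(|\hat P_0|^2+|\hat P_1|^2\big)
\label{Pi}
\ee
has a non-degenerate local minimum at a non-real point $X_0$ where $\Delta\neq0$.

A simple choice is
\be
\hat P_0=1-2\cos\vartheta\,\tilde X+\tilde X^2\, ,\qquad \hat P_1=\eta\, ,\qquad \tilde X=(X/X_*)^N\, ,
\label{example}
\ee
with $X_*>0$, $0<\vartheta<\pi$ and $N$ a positive integer. At $\eta=0$ the function $\Pi$ has non-degenerate zeros at $\tilde X=e^{\pm i\vartheta}$. For small $\eta\neq0$ these become non-degenerate minima displaced by $O(\eta^2)$, and $\Delta\propto\eta\hat P_0'\neq0$ there. If $p=0$ they are not displaced at all, and $\eta$ need not be small.

Now hold $N_c$, $\lambda>1$, $\omega\neq0$, $\sigma_X/\sigma$, $\hat K$ and the $\hat P_a$ fixed. We prove in the appendix that {\em for every sufficiently small $\delta>0$ there is a value of $\mu_P$ for which $V$ has a regular local minimum with $V=0$.} It lies at
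\be
\begin{gathered}
s=\frac{4|\sigma|}{\delta}\big(1+O(\delta^2)\big)\, ,\qquad m=\frac34\,\delta+O(\delta^3)\, ,\qquad X=X_0+O(\delta)\, ,\\
|\hat\phi_0|^2=\frac{\nu^2}{3\lambda(\lambda-1)}+O(\delta)\, ,\qquad
|\hat\phi_1|^2=\frac12|\hat\phi_0|^2+O(\delta^2)\, ,
\end{gathered}
\label{vac}
\ee
where $\hat\phi=\sqrt\kappa\,\phi$. Every hidden scalar has positive mass-squared except the four phases $\Im z^i$, one of which is eaten. A slightly larger $\mu_P$ gives a de Sitter minimum.

Since $s\simeq4\lambda/(b\delta^2)$, small $\delta$ means weak coupling. It also means small $m$, which is why the unknown terms in $\hat K$ cannot affect the existence of the minimum. The expansion parameter of ref.~\cite{as2}, $\rho_1=q_1|\phi_1|^2/|\phi_0|^2$, tends to $-1$, so these vacua lie well outside that expansion.

The minimum of $U$ is non-degenerate. It therefore survives any sufficiently small smooth correction of the form (\ref{K}), with $\mu_P$ retuned to keep $V=0$. Such a correction moves the {\it vevs}, but eq.~(\ref{main}) continues to hold exactly.

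\subsection{Relation to models without singlets}

One may ask whether a suitable $W_p$ could achieve the same thing without the $\chi_a$. It cannot. Drop the singlets from eqs.~(\ref{K}) and (\ref{W}). Suppose that there is a stationary point with $X^1=X_0$ non-real and $W\neq0$, at which $W_{np}/W$ is real, all $F^\alpha$ vanish and some $\cF^i$ does not. Then {\em there are arbitrarily small corrections of the form (\ref{K}) for which the same point is stationary and $F^1\neq0$.}

To construct them, first add $\varepsilon c\,(X^1-X_0)+{\rm c.c.}$ to $K$, with $\varepsilon$ real and $|c|=1$. At the point in question this leaves $K$, the metric and $D$ unchanged, and shifts $\xi_{\alpha=1}$ by $\varepsilon cW$. Hence
\be
F^1=\varepsilon\,\bar c\;\mg K^{1\bar1}\neq0\, .
\ee
The potential depends on $\Im z^i$ only through $\arg W_{np}$. Its derivative with respect to this angle has no term of order $\varepsilon^0$, by stationarity. It has no term of order $\varepsilon^2$ either, since that term is proportional to $\Im(W_{np}\bar W)$. What remains is real-linear in $c$, and we choose $c$ to make it vanish. The gradient of $V$ is now an $O(\varepsilon)$ real linear form in the displacements of $u$, $X$ and $\bar X$.

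Next add $\frac12\ell\psi^2$ to $K$, where $\ell$ and $\psi$ are real linear forms in the same displacements, and $\psi$ is chosen so that $\psi_F\equiv F^I\partial_I\psi\neq0$. This term is cubic, so it does not alter the $F$-terms at the point. To first order in the displacements it changes $V$ only through the metric, by
\be
-F^I\bar F^{J}\partial_I\partial_{\bar J}\big(\tfrac12\ell\psi^2\big)
=-|\psi_F|^2\,\ell-2\Re(\ell_F\bar\psi_F)\,\psi\, .
\ee
The right-hand side can vanish only if $\ell\propto\psi$, and for $\ell=\psi$ it equals $-3|\psi_F|^2\psi$. It is therefore an invertible linear function of $\ell$, and some $\ell=O(\varepsilon)$ cancels the gradient. To keep $K$ invariant under CP, cut off the correction outside a small neighbourhood of $X_0$ and add its mirror image near $\bar X_0$. If the original point was a minimum, non-degenerate apart from exact axions, it remains one for small $\varepsilon$.

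\section{CP and flavour structure in the Yukawas}

It is convenient to make each visible field neutral by dividing it by $\phi_0^{\,q}$, where $q$ is its charge. A Yukawa coupling then has the form
\be
W\supset H\,C_L^T\,Y(X)\,C_R\, ,
\ee
and the Froggatt--Nielsen powers of $\phi_0$ move into the K\"ahler metrics as factors $e^{qr}$. CP invariance means that $Y$ has real coefficients. Since $\langle X\rangle$ is not real, $Y_0+Y_1\langle X\rangle$ with real $Y_0$ and $Y_1$ can be any complex matrix. The vacua of section 2.5 can therefore accommodate the observed masses, mixings and CKM phase, although we make no attempt to predict them.

The condition $F^X=0$ is necessary if the $A$-terms are to be real for every choice of couplings. For $Y=1+cX$ with $c$ real, the relevant contribution is $cF^X/(1+cX)$. This is real for all $c$ only if $F^X$ and $F^X\bar X$ are both real, which for non-real $X$ forces $F^X=0$.

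The invariants may themselves carry a family symmetry. The model of eq.~(\ref{example}) has a $\mathbb Z_N$ symmetry acting on $\phi_1$. We can give the generations different $\mathbb Z_N$ charges and equal $U(1)_X$ charges, so that
\be
Y_{kl}=X^{n_{kl}}\big(c_{kl}+c'_{kl}\tilde X+\dots\big)\, .
\ee
The field $X$ then generates both the hierarchies and the phase, and yet has no $F$-term. The general conclusion of ref.~\cite{rv} thus has exceptions.

\section{Scales}

In the vacua (\ref{vac}) the condensate carries a factor $e^{-2\lambda/\delta^2}$, so a modest value of $\delta$ produces a large hierarchy. As an illustration take $N_c=6$, $\lambda=7/5$ and $\delta=0.3$, for which $\sigma\approx-0.3$. The leading order formulae give $s\approx3.9$, close to the value needed for unification on the D9-branes, and $e^{-2\lambda/\delta^2}\approx3\times10^{-14}$. These figures are only indicative, since we have not computed how small $\delta$ must be for the proof to apply.

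The auxiliary fields are found in the appendix to be
\be
\frac{F^S}{s}\simeq-\frac{\delta^2}{8}\mg\, ,\qquad
F^M\simeq-\frac{\delta}{2}\mg\, ,\qquad
\frac{F^{\phi_0}}{\phi_0}\simeq\frac{(\lambda-1)\delta^2}{4\nu}\mg\, ,
\label{Fs}
\ee
together with $F^I\partial_I\ln\tau\simeq-\mg$. The charged flavons thus take part in supersymmetry breaking, even though $X$ does not.

Cancelling the vacuum energy fixes $|P|^2\simeq\lambda\kappa|W_{np}|^2$. This is a tuning, and we do not explain the smallness of $\mu_P$. The function $W_p$ is absent from $U$ and only moves the singlets. For $W_p=0$, eq.~(\ref{chi}) puts them at a distance of order $\delta^{-2}$ from the origin, and gives $W_{XX}=O(W)$ and $W_{X\chi}=O(\delta^2W)$. The supersymmetric mass of $X$ is then at most of order $\mg$, so the decoupling argument of the introduction would give no suppression.

\section{The supersymmetry breaking terms}

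We now return to a general $K$ and any regular vacuum. Let each visible multiplet have a term $C^\dagger ZC$ in the K\"ahler potential. We take $Z(u,X,\bar X)$ to be {\em any} positive Hermitian matrix in flavour space, so that it is restricted only by the shift symmetries. Before canonical normalization, the standard expressions~\cite{soft}, with the $D$-term included, are
\be
\begin{aligned}
M_G&=F^I\partial_If_G/(2\Re f_G)\, ,\\
m^2&=(\mg^2+V_F)Z-F^I\bar F^J\big(\partial_I\partial_{\bar J}Z-\partial_{\bar J}Z\,Z^{-1}\partial_IZ\big)+g_X^2D\,v^i\partial_iZ\, ,\\
A&=F^I\big(\partial_IY+K_IY-(Z_L^{-1}\partial_IZ_L)^TY-YZ_R^{-1}\partial_IZ_R-Y\partial_I\ln Z_H\big)\, .
\end{aligned}
\label{soft}
\ee
Here $M_G$ is the gaugino mass of a gauge factor with kinetic function $f_G$. We have dropped a factor $e^{K/2}\bar W/|W|$ that is common to $A$ and $Y$.

By eq.~(\ref{main}), both $F^I\partial_I$ and $\bar F^I\partial_{\bar I}$ act on functions of $(u,X,\bar X)$ as the same operator $\cD$. The second derivative and the $D$-term combine into an operator $\cL$. These are
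\be
\cD=\cF^i\partial_i\, ,\qquad
\cL=\cF^i\cF^j\partial_i\partial_j-\sum_a|F^a|^2\,\partial_t-g_X^2D\,v^i\partial_i\, .
\ee
Both have real coefficients, and neither differentiates with respect to $X$. The $F^a$ can be complex, but they enter only through their absolute values. It follows that the matrix
\be
\Theta=Z^{-1/2}(\cD Z)Z^{-1/2}
\ee
is Hermitian.

\medskip
\noindent\underline{\it Gaugino masses}
\medskip

Let $f_G=k_iz^i+h_G(X)$, with $k_i$ real and $h_G$ an arbitrary holomorphic threshold correction. On the D9-branes $k_t=0$, and
\be
M_G=\frac{k_i\cF^i}{2\Re f_G}
\ee
is real. For $f_G=S+\sigma_GM$ in the vacua of section 2.5, eq.~(\ref{Fs}) gives $M_G\simeq-\frac18\delta^2(1-\sigma_G/\sigma)\,\mg$.

On a D5-brane we also need
\be
F^T=\cF^t+\sum_a\bar\chi_aF^a=\cF^t+\frac{\mg}{\kappa}\Big(1-\frac{\cA}{\cB}-\frac{\bar W_p}{\bar W}\Big)\, ,
\ee
which is real if $W_p=0$. The anomaly mediated gaugino mass is a real linear combination of $\mg$, $K_IF^I$ and $F^I\partial_I\ln\det Z={\rm tr}\,\Theta$~\cite{bmp}, so it is real as well.

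\medskip
\noindent\underline{\it $A$-terms}
\medskip

Since $F^I\partial_IY=0$ and $K_IF^I=3\mg$, the canonically normalized matrices obey
\be
\hat A=(3\mg-\Theta_H)\hat Y-\Theta_L^T\hat Y-\hat Y\Theta_R\, .
\label{A}
\ee
The unitary rotations that diagonalize $\hat Y$ keep the $\Theta$'s Hermitian. In the fermion mass basis we therefore have
\be
\frac{\hat A_{kk}}{\hat Y_{kk}}=3\mg-\Theta_H-(\Theta_L)_{kk}-(\Theta_R)_{kk}\in\mathbb R\, .
\label{diag}
\ee
The step from eq.~(\ref{A}) to eq.~(\ref{diag}) is the familiar one of modulus mediation~\cite{cjo}. What is new is that eq.~(\ref{A}) has no correction from the fields that break CP.

\medskip
\noindent\underline{\it Mass-squareds and dependence on the charges}
\medskip

The canonically normalized scalar masses are
\be
\hat m^2=\mg^2+V_F-Z^{-1/2}(\cL Z)Z^{-1/2}+\Theta^2\, .
\ee
Now suppose that the metrics take the form
\be
Z=e^{\gamma(u,X,\bar X)}\,e^{qr}\,\hat Z(X,\bar X)\, ,
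\label{fact}
\ee
where $q$ is the matrix of $U(1)_X$ charges, $\gamma$ is any flavour blind real function, and $\hat Z$ is any positive matrix commuting with $q$. This covers type I metrics with generation independent weights, multiplied by arbitrary flavour changing functions of the invariants. Then $\Theta=\cD\gamma+q\cF^r$, and
\[
Z^{-1/2}(\cL Z)Z^{-1/2}=\cL\gamma+\Theta^2-q\,g_X^2D\, .
\]
The matrix $\hat Z$ drops out, leaving
\be
\begin{aligned}
\hat m^2_{kl}&=\big(\mg^2+V_F-\cL\gamma+q_k\,g_X^2D\big)\,\delta_{kl}\, ,\\
\hat A_{kl}&=\Big(3\mg-\cD(\gamma_L+\gamma_R+\gamma_H)-(q_{L_k}+q_{R_l}+q_H)\frac{F^{\phi_0}}{\phi_0}\Big)\hat Y_{kl}\, .
\end{aligned}
\label{charges}
\ee
Every quantity in the brackets is real, and the only flavour dependence is through the charges. This is the pattern found at leading order in ref.~\cite{as2}, now holding to all orders in the flavon {\it vevs}. For generation independent charges the soft terms are exactly universal.

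\section{Remaining phenomenological questions}

We now examine the three places where phases or flavour violation can still enter.

\subsection{The $\mu$ and $B$ terms}

Consider a term $\mu(X)e^{-c_iz^i}H_1H_2$ in $W$, with $c_i$ real and $c_t=c_iv^i=0$. This includes a $\mu$-term proportional to the condensate. Consider also a Giudice--Masiero term $\cZ(u,X,\bar X)H_1H_2+{\rm h.c.}$ in $K$~\cite{gm}. Define
\[
\mu'=e^{K/2}\frac{\bar W}{|W|}\,\mu\,e^{-c_iz^i}\, ,\qquad \Theta_{12}=\Theta_{H_1}+\Theta_{H_2}\, .
\]
With eq.~(\ref{main}), the general formulae of ref.~\cite{soft} reduce to
\be
\begin{aligned}
\sqrt{Z_{H_1}Z_{H_2}}\;\hat\mu&=\mu'+(\mg-\cD)\cZ\, ,\\
\sqrt{Z_{H_1}Z_{H_2}}\;B\hat\mu&=(2\mg-c_i\cF^i-\Theta_{12})\,\mu'\\
&\quad+\big[2\mg^2+V_F-\Theta_{12}(\mg-\cD)-\cL\big]\cZ\, .
\end{aligned}
\ee
All the operators here are real. Hence $B$ is real if $\cZ=0$. It is also real if $\mu'=0$ and the phase of $\cZ$ is independent of $u$. In both cases the dependence on $X$ is unrestricted, because the common phase of $\hat\mu$ and $B\hat\mu$ can be absorbed into the Higgs superfields. Two sources with different phases would in general give a complex $B$, so we assume that only one is present.

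Such rephasings shift the strong CP angle, which our argument does not fix. As in ref.~\cite{as2}, we leave it to the massless axions.

\subsection{Higher order terms in the matter metric}

Two dangerous classes of operators were singled out in ref.~\cite{as2}. The first multiplies the matter metric by a flavour changing function of $X$ and $\bar X$, and was controlled there by tuning $|X|$ to be small. These operators are contained in the matrix $\hat Z$ of eq.~(\ref{fact}). They have no effect on eq.~(\ref{charges}), however large they are.

The second class has a flavour changing dependence on the $u^i$. Examples are $|\phi_0|^2\bar C_kC_l$ and the loop corrections studied in ref.~\cite{cjo}. These terms do split the sfermion masses, and our mechanism does not suppress them. However, they leave eq.~(\ref{diag}) and the reality of the gaugino masses intact. If $B$ is real, they can therefore contribute to EDMs only through products of at least two flavour changing factors.

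\subsection{Violation of the shift symmetry}

The symmetry (\ref{heis}) is broken by the couplings $P_a$, which are exponentially small in our vacua. It is also broken by any $T$-dependent gauge coupling, and possibly by string effects. We have not calculated the resulting corrections to the potential, but their effect is easy to express. Let $V_1$ be such a correction. Varying the singlets as in section 2.4 gives
\be
F^\alpha\partial_\alpha P_a+(K_IF^I-3\mg)P_a=-e^{-K/2}\frac{W}{|W|}\,\frac{\partial V_1}{\partial\chi_a}\, ,
\label{ward}
\ee
where the $F$-terms are defined with the symmetric $K$. This is a linear system with determinant $\pm\Delta$. Thus $F^\alpha$ is proportional to the violation of the symmetry, and it is reduced further if the $\partial_\alpha P_a$ are large.

Eq.~(\ref{ward}) uses only the fact that the $\chi$-independent part of $W$ does not contain $T$. For $V_1=0$, the first and third relations in eq.~(\ref{main}) therefore hold for any number of $T$-independent condensates. The single condensate is needed only for the reality of the $\cF^i$.

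\section{Summary}

We have shown that the alignment found by Abel and Servant becomes exact when $n$ flavon invariants couple to $n+1$ shift symmetric singlets. The singlet equations of motion remove the $F$-terms of the invariants and of the compensator, and with one condensate they also make the $\cF^i$ real. This holds for every K\"ahler potential with the shift symmetries, for any flavon mass and at any vacuum energy. Without the singlets, arbitrarily small corrections to $K$ destroy the alignment. For the type I K\"ahler potential the same singlets give weakly coupled, CP violating Minkowski minima for every allowed $\hat K$.

At the high scale, the consequences for the visible sector are as follows.
\begin{itemize}
\item For arbitrary shift symmetric matter metrics, the D9 gaugino masses and the flavour diagonal $A$-terms are real. So is $B$, if it has a single source of the kind described in section 6.1.
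\item If the flavour dependence of the metrics comes only from the invariants and the charges, the soft terms are given by eq.~(\ref{charges}). With generation independent charges they are universal, while the CKM phase can take any value.
\end{itemize}
It remains to find an explicit orientifold that contains the singlets, and to determine how accurately it preserves their shift symmetry.

\section*{Appendix: Minimization of the type I potential at small $\delta$}

We prove here the statements of section 2.5. By section 2.4, it is enough to find a non-degenerate minimum of $U$ with $U=0$, $\cA>0$ and $\Delta\,\cB\neq0$.

Define
\be
x=\hat K'\, ,\quad J=\hat K''\, ,\quad h=3+\delta x\, ,\quad \cN=|\hat\phi_0|^2+4|\hat\phi_1|^2\, ,
\ee
so that $\kappa=h/\tau$. At fixed $X$ we have $\tau=t-e^r-|X|^2e^{-2r}$. Differentiating eq.~(\ref{typeI}) then gives
\be
\begin{aligned}
K_{ij}\,du^idu^j&=\frac{ds^2}{s^2}+h\frac{d\tau^2}{\tau^2}+J\,dm^2+\cN dr^2\, ,\\
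K_i\,du^i&=-\frac{ds}{s}-3\frac{d\tau}{\tau}+x\,dm\, ,\\
b_i\,du^i&=b\,ds-\lambda\frac{d\tau}{\tau}-\frac{\lambda}{\delta}\,dm+\nu\,dr\, .
\end{aligned}
\label{frame}
\ee
The $U(1)_X$ shifts only $M$ and $\ln\phi_0$, and invariance of $W_{np}$ fixes $v^i=(0,0,\nu\delta/\lambda,1)$. Hence
\be
D=|\hat\phi_0|^2-2|\hat\phi_1|^2+\nu\delta x/\lambda\, .
\ee

Now put
\be
x=\delta y\, ,\qquad bs=\frac{\lambda w}{\delta^2}\, ,\qquad c=\frac3h-\frac yJ\, .
\ee
The metric in eq.~(\ref{frame}) is diagonal, so we can read off
\be
\cA=1-\delta^2yc\, ,\quad \cB=-\frac{\lambda}{\delta^2}(w-\delta^2c)\, ,\quad
\cC=\frac{\lambda^2w^2}{\delta^4}+\frac{\lambda^2}{h}+\frac{\lambda^2}{\delta^2J}+\frac{\nu^2}{\cN}\, .
\label{ABC}
\ee
It follows that
\be
\cE=\frac{\lambda^2}{\delta^2}\left[\frac{ycw^2-2cw+\delta^2c^2}{1-\delta^2yc}-\frac1J-\frac{\delta^2}{h}\right]-\frac{\nu^2}{\cN}\, .
\ee
These expressions are exact. Because $\hat K$ is even, $J=1+O(\delta^2)$ and $c=1-y+O(\delta^2)$ for bounded $y$. The square bracket therefore equals $\Phi+\delta^2{\cal R}$, where ${\cal R}(y,w,\delta)$ is smooth and
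\be
\Phi=y(1-y)w^2-2(1-y)w-1=\frac{w^2}{4}-w-\Big(wy-\frac w2-1\Big)^2\, .
\ee
This shows how the dilaton is trapped. The condensate lowers the energy only where $\cE>0$, which at leading order requires $w>4$. Since the condensate falls exponentially with $w$, the fields settle near the tip of that region, at $w=4$ and $y=\frac34$.

To make this precise, set
\be
w=4+\delta^2w_1\, ,\qquad y=\tfrac34+\delta y_1\, ,\qquad D=\Omega\,d\, ,\qquad \mu_P=\Omega\varrho\, .
\ee
Here $\Omega=\Omega_0e^{-2\lambda/\delta^2}$, with a positive constant $\Omega_0$ to be chosen below. We trade $w_1$ for
\be
E=\lambda^2\big(w_1-16y_1^2+{\cal R}(\tfrac34,4,0)\big)-\frac{\nu^2}{\cN}\, ,
\label{E}
\ee
in terms of which $\cE=E+O(\delta)$.

The variables $(E,y_1,\cN,d,X)$ are good coordinates for $U$. Indeed $y_1$ fixes $m$, then $\cN$ and $d$ fix $|\hat\phi_0|$ and $|\hat\phi_1|$, and $E$ fixes $s$. The remaining quantities $\tau$ and $r$ follow from
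\be
\kappa^3|X|^2=|\hat\phi_0|^4|\hat\phi_1|^2\, .
\label{kappa}
\ee
We work on a fixed compact set of these coordinates and of $\varrho$, with $\cN>0$ and $X\neq0$. All the errors below are smooth functions of the coordinates, $\delta$ and $\Omega$, so the estimates hold for their derivatives too.

On this set $|\hat\phi_0|^2=\cN/3+O(\delta^2)$ and $|\hat\phi_1|^2=\cN/6+O(\delta^2)$. Eq.~(\ref{kappa}) then gives $\kappa=54^{-1/3}\cN|X|^{-2/3}+O(\delta^2)$. The condensate is exactly
\be
\kappa|W_{np}|^2=\omega^2\,e^{-\lambda w/\delta^2}\,e^{\lambda m/\delta}\,h^\lambda\,\kappa^{-p}\,|\hat\phi_0|^{-2\nu}\, .
\ee
We eliminate $w_1$ with eq.~(\ref{E}), use $m/\delta=\frac34+O(\delta)$ and $p+\nu=\lambda-1$, and absorb all constant factors into $\Omega_0$. This gives
\be
\begin{gathered}
\kappa\,\cE|W_{np}|^2=\Omega^2|X|^{2p/3}\big(Q+O(\delta)\big)\, ,\\
Q=E\,\cN^{1-\lambda}\exp\Big(-\frac E\lambda-16\lambda y_1^2-\frac{\nu^2}{\lambda\cN}\Big)\, .
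\end{gathered}
\ee
We also have $e^K/\kappa=e^{\hat K}\kappa^2/(sh^3)$ and $2\Re f_X=s\,(1+O(\delta^2))$. Inserting these into eq.~(\ref{U}), we find
\be
\frac{U}{\delta^2\Omega^2}=\Gamma\,\big[\varrho^2\,\Pi(X)-Q\big]+\frac{b}{4\lambda}\,d^2+O(\delta)\, ,
\label{limit}
\ee
where $\Gamma$ is a positive constant times $\cN^2|X|^{(2p-4)/3}$.

For $\lambda>1$ the function $Q$ has its maximum, $Q_*>0$, at
\be
E=\lambda\, ,\qquad y_1=0\, ,\qquad \cN=\frac{\nu^2}{\lambda(\lambda-1)}\, .
\label{max}
\ee
There the Hessian of $\ln Q$ in $(E,y_1,\ln\cN)$ is $-{\rm diag}(\lambda^{-2},\,32\lambda,\,\lambda-1)$, which is negative definite. Since $\Delta(X_0)\neq0$ implies $\Pi(X_0)>0$, we can define $\varrho_0=\sqrt{Q_*/\Pi(X_0)}$. For $\varrho=\varrho_0$, the $\delta\to0$ limit of eq.~(\ref{limit}) vanishes, together with its gradient, at the point given by eq.~(\ref{max}), $X=X_0$ and $d=0$. Its Hessian is positive definite there, because derivatives of $\Gamma$ multiply terms that vanish.

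By the implicit function theorem, $U$ has a unique nearby non-degenerate minimum for small $\delta$ and for $\varrho$ near $\varrho_0$. In the limit, the derivative of the minimum value of eq.~(\ref{limit}) with respect to $\varrho$ is $2\varrho_0\Gamma\,\Pi(X_0)>0$. The minimum value therefore crosses zero at some $\varrho=\varrho_0+O(\delta)$, and is positive just beyond it. At the crossing the minimum is displaced by $O(\delta)$ in our coordinates, which gives eq.~(\ref{vac}). Eq.~(\ref{ABC}) shows that $\cA>0$ and $\cB\neq0$, and $\Delta\neq0$ by continuity. This completes the proof.

Finally, at the minimum $\cA/\cB\simeq-\delta^2/(4\lambda)$ and $c\simeq\frac14$. Eqs.~(\ref{main}) and (\ref{frame}) then give
\be
\begin{aligned}
\frac{\cD s}{s}&=\mg\frac{\delta^2c\,(1-wy)}{w-\delta^2c}\simeq-\frac{\delta^2}{8}\mg\, ,&
\frac{\cD\tau}{\tau}&=\frac{\mg}{h}\Big(-3+\frac{\lambda\cA}{\cB}\Big)\simeq-\mg\, ,\\
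\cD m&=\frac{\mg}{J}\Big(x+\frac{\lambda\cA}{\delta\cB}\Big)\simeq\frac\delta2\mg\, ,&
\cD r&=-\mg\frac{\nu\cA}{\cN\cB}\simeq\frac{(\lambda-1)\delta^2}{4\nu}\mg\, .
\end{aligned}
\ee
Together with $F^M=\cD m+\delta\,\cD\tau/\tau$, these are the values quoted in eq.~(\ref{Fs}).

\end{document}
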